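\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\eps{\varepsilon}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\w{\wedge}
\def\ot{\otimes}
\def\ex{\operatorname{ex}}
\newcommand{\BP}[1]{BP\langle #1\rangle}

\begin{document}

\title[Torsion in the bordism of Eilenberg-MacLane spaces]
{The growth of torsion in the bordism of the Eilenberg-MacLane spaces $K(\Z/p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eilenberg-MacLane spaces, complex bordism, connective $K$-theory, torsion exponents}
\thanks{2020 {\it Mathematics Subject Classification}: 55P20, 55N22, 55P42.}

\begin{abstract}
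For all primes $p$ and all $q\ge1$, we show that the reduced complex bordism of $K(\Z/p,q)$ through degree $d$ has exponent $p^{d/(2p^q-2)+O(\log d)}$, and that no connective homology theory has a larger exponential growth rate. The proof rests on a splitting theorem: the smash product of $K(\Z/p,q)$ with connective Morava $E$-theory of height $n$ is a wedge of finite modules if and only if $q>n$.
\end{abstract}

\maketitle

\section{Main results}\label{intro}

In \cite{DW}, Davis and Wilson computed the connective $K$-theory of $K(\Z/p,2)$. The problem arose from the study of Spin manifolds mapping to Eilenberg-MacLane spaces \cite{DW2}. The connective Morava $K$-theories and the $ko$-theory of the same space are computed in \cite{DRW} and \cite{D}. For general $q$, the periodic Morava $K$-theory \cite{RW} and the $BP$-cohomology \cite{RWY} of $K(\Z/p,q)$ have long been known, but its complex bordism groups have not been computed for any $q\ge2$. We determine how fast the torsion in these groups grows, and we find the best growth rate that is valid for all connective homology theories at once.

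Fix a prime $p$ and $q\ge1$, and let $K=K(\Z/p,q)$. Spectra are localized at $p$, pointed spaces are identified with their suspension spectra, and {\bf homology is always reduced}. A spectrum is $D$-connective if $\pi_i=0$ for $i<D$, and connective if this holds with $D=0$. For a connective spectrum $E$, let
$$\eps_E(d)=\min\{e:\ p^eE_i(K)=0\text{ for all }i\le d\}.$$
When $q\ge2$, Cartan's calculation \cite{Ca} gives $\eps_{H\Z}(d)=\log_pd+O(1)$. For $q=2$, the same estimate for $\eps_{ku}(d)$ can be read off from \cite{DW}. Bordism behaves differently.

\begin{thm}\label{MUthm}
Let $E$ be $MU$, $BP$, or $\BP n$ with $n\ge q$. For $d\ge q$,
$$\biggl\lfloor\frac{d-q}{2(p^q-1)}\biggr\rfloor+1\ \le\ \eps_E(d)\ \le\
\biggl\lceil\frac{d}{2(p^q-1)}\biggr\rceil+q^2\bigl(3+\log_p(d+3q)\bigr).$$
The upper bound holds for every connective $MU$-module $E$. If $n<q$, then $\eps_{\BP n}(d)=O(\log d)$.
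\end{thm}

For odd $p$, the spectra $MSO$ and $MSpin$ are wedges of suspensions of $BP$, so both inequalities hold for oriented and Spin bordism. For $q=1$, the lower bound is the formula of Conner and Floyd \cite{CF} for the order of a lens space.

Next let $p^{\eps(d)}$ be the stable order of the inclusion $K^{(d)}\to K$ of the $d$-skeleton. Then
\begin{equation}\label{max}
\eps(d)=\max\{\eps_E(d):\ E\text{ connective}\}.
\end{equation}
Indeed, $E_i(K^{(d)})\to E_i(K)$ is onto for $i\le d$, and the inclusion is itself an element of $E_d(K)$ when $E$ is the $d$-fold suspension of the dual of $K^{(d)}$.

\begin{thm}\label{Sthm}
For all $p$ and $q$, $\displaystyle\lim_{d\to\infty}\frac{\eps(d)}d=\frac1{2(p^q-1)}$.
\end{thm}

Thus $p^{d/(2p^q-2)+o(d)}$ annihilates the $d$th stable homotopy group of $K$, and the $d$th bordism group of $K$ for any kind of stable normal structure. For $p=2$ and $q=1$, the theorem is an asymptotic form of Toda's result \cite{To} on the stable order of real projective spaces. For $q\ge2$, the best earlier estimates that we know are
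$$\log_pd-O(1)\le\eps(d)\le\frac d{2p-2}+O(\log d),$$
which follow from \cite{Ca} and Mathew's bounds for the Hurewicz homomorphism \cite{M1}.

Both upper bounds come from a structure theorem. The calculation in \cite{DW} exhibits $ku_*(K(\Z/p,2))$ as a direct sum of finite modules, whose exponents grow slowly. This happens for every $q$, at every height less than $q$, and at the level of module spectra. Let $e_n$ be the connective cover of Morava $E$-theory $E_n$, and put $e_0=H\Z_p$. These are $E_\infty$ rings \cite{GH}. A module spectrum is called {\it finite} if it is a retract of a finite cell module.

\begin{thm}\label{splitthm}
The $e_n$-module $e_n\w K$ is a wedge of finite modules if and only if $q>n$. If $R=e_n$ and $q>n$, or if $R=ku^\w_p$ and $q\ge2$, then
$$R\w K\simeq\bigvee_{j\ge0}N_j,$$
where $N_j$ is a finite $4p^{j-2}$-connective $R$-module whose identity map is annihilated by $p^{j+1}$.
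\end{thm}

In particular, $ku_d(K)$ has exponent at most $p^3d/4$ whenever $q\ge2$. For $q=2$ and $d=2p^k$, this group has an element of order $pd/2$ \cite{DW}. As an example of the contrast with bordism, take $p=q=2$. Then $2^6$ annihilates $ku_{62}(K)$, while $MU_{62}(K)$ contains an element of order $2^{11}$.

We determine exponents and splittings, not the groups themselves. Our method uses the fact that $K$ is a simplicial abelian group of exponent $p$, and it does not cover $K(\Z,q)$ or $K(\Z/p^r,q)$ for $r>1$.

In Section \ref{splitsec}, we construct the splitting. The identity map of $K$ is a $p$th root of unity under convolution, and we approximate it by torsion maps of finite rank, using Newton's method for the equation $(t^p-1)/p=0$. Sections \ref{BPnsec} and \ref{BPsec} carry the resulting bounds from $e_n$ to $\BP n$, and from $\BP{q-1}$ to $BP$. Section \ref{lowsec} produces elements of large order and finishes Theorems \ref{MUthm} and \ref{splitthm}. Theorem \ref{Sthm} is proved in Section \ref{Ssec}.

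Several of our arguments have antecedents. Kuhn \cite{Ku} relates Eilenberg-MacLane spaces to duals of extended powers, and Carmeli, Nikolaus, and Yuan \cite{CNY} use Frobenius to recognize a group inside its spherical group ring. Both are close in spirit to Section \ref{splitsec}. Classes of high Adams filtration are compared with $\BP n$ in \cite[Appendix B]{BHS}, and the use of the Adams-Novikov vanishing curve to bound torsion is due to Burklund \cite{Bu}.

\section{The splitting of $R\w K$}\label{splitsec}

In this section, $R$ is a connective $E_\infty$ ring such that $\pi_0R$ is a complete Noetherian local ring with residue field $k$ of characteristic $p$, and each $\pi_iR$ is a finitely generated $\pi_0R$-module. For an $R$-module $M$, put $H^R_*M=\pi_*(Hk\ot_RM)$. A map $K\to R\w L$, with $L\subset K$, determines an $R$-linear endomorphism of $R\w K$, and so it acts on $H^R_*(R\w K)=H_*(K;k)$. We write
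$$D_j=4p^{j-1}.$$

\begin{thm}\label{genthm}
Suppose there are a finite subcomplex $L\subset K$ and a map $f_0:K\to R\w L$ which acts as the identity on $H_q(K;k)$ and satisfies $p^ef_0=0$. Then $R\w K\simeq\bigvee_{j\ge0}N_j$, where $N_j$ is a finite $D_{j-1}$-connective $R$-module whose identity map is annihilated by $p^{e+j}$.
\end{thm}

We take for $K$ the standard simplicial $\F_p$-vector space, which is finite in each degree. Let
$$\cF=\operatorname*{colim}_L\,[K_+,R\w L_+],$$
where $L$ runs over the finite simplicial subsets of $K$ containing $0$. This is a commutative ring under convolution, which uses the diagonal of the source, the product of $R$, and the sum $L\times L'\to L+L'$. Collapsing $L$ to $0$ defines a ring endomorphism $\epsilon$ of $\cF$, whose kernel is $\overline\cF=\operatorname{colim}\,[K_+,R\w L]$. We write $\overline a=a-\epsilon(a)$, and regard $f_0$ as an element of $\overline\cF$.

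We define an operation $P:\cF\to\overline\cF$. Let the cyclic group $G$ of order $p$ permute the factors of $L^p$, and let $C=L^p/\Delta L$ be the quotient by the diagonal. This is a finite $G$-complex, free away from the base point, so the norm map gives an equivalence
$$R\w(C/G)\simeq(R\w C)_{hG}\simeq(R\w C)^{hG}.$$
Since $pg=0$ for all $g\in K$, adding the coordinates gives a pointed map $\sigma:C/G\to L+\cdots+L$. For $a:K_+\to R\w L_+$, the $E_\infty$ structure makes the composite
$$K_+\xrightarrow{\ \Delta\ }(K_+)^{\w p}\xrightarrow{\ a^{\w p}\ }R^{\w p}\w L^p_+\longrightarrow R\w C$$
a map of spectra with $G$-action, with trivial action on the source. It therefore defines a map $K_+\to(R\w C)^{hG}\simeq R\w(C/G)$. We let $P(a)$ be its composite with $\sigma$. This is natural in $R$, and $P(0)=P(1)=0$.

\begin{lem}\label{torlem}
If $f\in\overline\cF$ and $p^sf=0$, then $p^{s+1}P(1+f)=0$.
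\end{lem}

\begin{proof}
Let $c(x,y)=((x+y)^p-x^p-y^p)/p\in\Z[x,y]$. The equivariant $p$th power of $a+b$ is the sum of those of $a$ and $b$ and of the transfers of the nonconstant words of length $p$ in $a$ and $b$, one from each $G$-orbit. Under the norm equivalence, the transfer is the projection $R\w C\to R\w(C/G)$. Hence
\begin{equation}\label{sum}
P(a+b)=P(a)+P(b)+\overline{c(a,b)}.
\end{equation}
By induction, $P(mf)=mP(f)+\frac{m^p-m}pf^p$ for $m\ge0$. Taking $m=p^s$ and multiplying by $p$ gives $p^{s+1}P(f)=0$. Finally, $P(1+f)=P(f)+c(1,f)$, and $c(1,f)$ is a multiple of $f$.
\end{proof}

Let $\ex(x)=\sum_{i<p}x^i/i!$. Starting with $f_0$, define $f_j\in\overline\cF$ by
\begin{equation}\label{newton}
1+f_{j+1}=(1+f_j)\ex\bigl(-P(1+f_j)\bigr).
\end{equation}
The element $f_{j+1}$ lies in the ideal generated by $f_j$ and $P(1+f_j)$, so Lemma \ref{torlem} gives
\begin{equation}\label{order}
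p^{e+j}f_j=0.
\end{equation}

To find the effect of $f_j$ in homology, we map $R$ to $Hk$. An element of $[K_+,Hk\w K_+]$ is a homotopy class of simplicial maps from $K$ to the simplicial group ring $k[K]$, and convolution is the pointwise product. Let $I\subset k[K]$ be the augmentation ideal. In this model $P$ is composition with the simplicial map $P:k[K]\to I$ given by
\begin{equation}\label{Pform}
P\Bigl(\sum a_g[g]\Bigr)=\sum a_{g_1}\cdots a_{g_p}\bigl([g_1+\cdots+g_p]-1\bigr),
\end{equation}
where the sum is over the $G$-orbits of nonconstant $p$-tuples. This is because the equivariant $p$th power is $a\mapsto a^{\ot p}\in k[L^p]^G$, and modulo the diagonal $a^{\ot p}$ is the norm of the sum of the $a_{g_1}\cdots a_{g_p}[g_1,\ldots,g_p]$ over those orbits.

\begin{lem}\label{alglem}
Let $g\in K$ and $\eta\in I^m$ be simplices of the same degree, with $m\ge2$, and let $t=[g](1+\eta)$. Then $t\ex(-P(t))\equiv[g]$ mod $I^{pm}$.
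\end{lem}

\begin{proof}
Formula (\ref{Pform}) makes sense over a torsion-free ring mapping onto $k$, where it says that $pP(a)=a^p-\epsilon(a)^p$, with $\epsilon$ the augmentation. It follows that (\ref{sum}) holds pointwise. For $a$ and $b$ in the augmentation ideal, it also follows that $P(ab)=pP(a)P(b)$, and this is $0$ over $k$. Since $\eta$ is a sum of such products lying in $I^m$, (\ref{sum}) gives $P(\eta)\in I^{pm}$.

Because $pg=0$, (\ref{Pform}) shows that $P(t)=P(1+\eta)$. Therefore
$$P(t)\equiv c(1,\eta)=\sum_{i=1}^{p-1}(-1)^{i-1}\eta^i/i\mod I^{pm}.$$
The right side is the truncated logarithm of $1+\eta$, and so $(1+\eta)\ex(-P(t))\equiv1$.
\end{proof}

\begin{lem}\label{connlem}
We have $\pi_i(I^m)=0$ for $i<2m/p$.
\end{lem}

\begin{proof}
We may assume $k=\F_p$. As $I$ is nilpotent in each simplicial degree, it is enough to treat the quotients $I^m/I^{m+1}$. Their sum is the symmetric algebra $S(K)$ modulo the $p$th powers of the elements of $K$. The Koszul complex is a natural resolution of $I^m/I^{m+1}$ whose $r$th term is $S^{m-pr}(K)\ot\Lambda^r(K)$, for $0\le r\le m/p$. Since $K$ is connected, $S^a(K)$ and $\Lambda^a(K)$ are $a$-connective, by the d\'ecalage isomorphisms \cite[I.4.3.2.1]{Il}. So the $r$th term contributes only in degrees at least $m-pr+2r\ge2m/p$.
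\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
The identity of $Hk\w K$ corresponds to the map $K\to I$ sending $g$ to $[g]-1$. The quotient $I/I^2=k\ot K$ is a $K(k,q)$, and by hypothesis this map and $f_0$ become homotopic in it. Since $I\to I/I^2$ is a fibration, $1+f_0$ is represented by a map $K\to k[K]$ congruent to $g\mapsto[g]$ mod $I^2$. By Lemma \ref{alglem}, $1+f_j$ has a representative congruent to this map mod $I^{2p^j}$. By Lemma \ref{connlem}, $f_j$ acts as the identity on $H_i(K;k)$ for $i<D_j$.

Let $M_0=R\w K$, and suppose we have constructed a summand $M_j$ of $M_0$. Restricting $f_j$ to $M_j$ and projecting back gives maps
$$M_j\xrightarrow{\ a\ }R\w L\xrightarrow{\ b\ }M_j,$$
with $L$ finite, such that $p^{e+j}a=0$ and $ba$ is the identity on $H^R_iM_j$ for $i<D_j$. Let $\phi=ab$. The subring $\pi_0R[\phi]$ of the ring of homotopy classes of endomorphisms of $R\w L$ is a finite commutative $\pi_0R$-algebra, and hence a product of local rings. Let $\theta$ be the idempotent of the factors in which $\phi$ is a unit, and let $\psi=\theta\phi^{-1}$.

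Then $b\psi a$ is idempotent. It splits $M_j$ as $N_j\vee M_{j+1}$, where $N_j$ is a retract of $R\w L$ annihilated by $p^{e+j}$. If $x\in H^R_iM_j$ with $i<D_j$, then $\phi$ fixes $ax$. As $(1-\theta)\phi$ is nilpotent on $H^R_*(R\w L)$, we get $\psi ax=ax$, and so $b\psi ax=x$. Thus $H^R_iM_{j+1}=0$ for $i<D_j$, and $M_{j+1}$ is $D_j$-connective by Nakayama's lemma. Since $D_j\to\infty$, the map $\bigvee N_j\to M_0$ is an equivalence.
\end{proof}

It remains to find $f_0$. Let $A$ be the mod $p$ Steenrod algebra, and $\iota\in H^q(K;\F_p)$ the fundamental class.

\begin{lem}\label{startlem}
Let $E$ be a connective spectrum of finite type with $\pi_0E=\Z_{(p)}$ and $H^*E=A/\!/B$, where $B=E[Q_0,\ldots,Q_n]$ is the exterior algebra on the Milnor primitives. If $q>n$, there are a finite $L\subset K$ and a map $f_0:K\to E\w L$ such that $pf_0=0$ and $f_0$ is the Hurewicz map on $\pi_q$.
\end{lem}

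\begin{proof}
Map $\iota$ to the product $u_1\cdots u_q$ of the one-dimensional generators of $H^*((B\Z/p)^q)$. The $Q_i$ are derivations with $Q_iu_s=(\beta u_s)^{p^i}$, so the monomial
$$(\beta u_1)(\beta u_2)^p\cdots(\beta u_{n+1})^{p^n}u_{n+2}\cdots u_q$$
occurs in $Q_0\cdots Q_n(u_1\cdots u_q)$ with coefficient $\pm1$. Hence $B\iota$ is a free $B$-module. If $L$ is a large skeleton, the bottom class of $H^*(E\w L)\cong A\ot_BH^*L$ therefore generates a free $A$-module. By \cite{Mar}, a free submodule of the cohomology of a bounded below spectrum of finite type is realized by an Eilenberg-MacLane wedge summand. The inclusion $b:\Sigma^qH\F_p\to E\w L$ of this summand is an isomorphism on $\pi_q=\Z/p$. Take $f_0$ to be a suitable multiple of $b\circ\iota$.
\end{proof}

There are unit-preserving maps $\BP n\to e_n$, and $\ell\to ku^\w_p$ from the Adams summand $\ell$. So Lemma \ref{startlem} and Theorem \ref{genthm}, with $e=1$, give the splittings in Theorem \ref{splitthm}. The ``only if'' statement is proved in Section \ref{lowsec}.

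\section{Exponents in $\BP n$-homology}\label{BPnsec}

We use Araki's generators $v_i$, with $v_0=p$ and $|v_i|=2(p^i-1)$, and regard $\BP n$ as an $MU$-module. The main result of this section is the following.

\begin{prop}\label{BPnprop}
Let $n\ge1$, and let $Z$ be a connective spectrum with $p^e(e_n)_i(Z)=0$ for $i<d+2n$. Then $p^{ne}\BP n_d(Z)=0$.
\end{prop}

We will use local cohomology \cite{GM} here and in the next section. If $\Lambda$ is an $E_\infty$ ring and $y_1,\ldots,y_r\in\pi_*\Lambda$, let $\Gamma M$ be the tensor product of the $\Lambda$-module $M$ with the fibers of the maps $\Lambda\to\Lambda[y_i^{-1}]$. If the $y_i$ form a regular sequence on $\pi_*M$, then
\begin{equation}\label{Gamma}
\pi_*\Gamma M=\Sigma^{-r}\pi_*M/(y_1^\infty,\ldots,y_r^\infty).
\end{equation}

\begin{lem}\label{LC}
Let $M_0\to M_1\to\cdots\to M_r$ be maps of $\Lambda$-modules, each of which is zero in homotopy after inverting any one of the $y_i$. Then the image of $\pi_*M_0\to\pi_*M_r$ lies in the image of $\pi_*\Gamma M_r$.
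\end{lem}

\begin{proof}
The cofiber of $\Gamma M\to M$ has a natural filtration with $r$ layers. Up to suspension, the $s$th layer is the wedge of the localizations of $M$ at the products of $s$ distinct $y_i$. Each of our maps is zero on the homotopy of every layer, so the composite of $r$ of them is zero on the homotopy of the cofiber.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BPnprop}]
Let $i\le d+2n-2$, and let $g:Z^{(i)}\to Z^{(i+2)}$ be $p^e$ times the inclusion of skeleta. For $s=i$ and $s=i+1$, the map $(e_n)_s(Z^{(i)})\to(E_n)_s(Z^{(i)})$ is onto, and $(e_n)_s(Z^{(i+2)})=(e_n)_s(Z)$. So $(E_n)_*(g)$ is zero in these two degrees, and hence in all degrees by periodicity.

By Landweber exactness, the image of $BP_*(g)$ is a comodule $C$ with $(E_n)_*\ot_{BP_*}C=0$. Such a comodule is $v_h$-power torsion for every $h\le n$ (\cite{JY}, \cite{HS}). Since $v_h^{-1}\BP n$ is Landweber exact, $g$ is zero in $v_h^{-1}\BP n$-homology for $1\le h\le n$.

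Apply Lemma \ref{LC} to $v_1,\ldots,v_n$ and the modules $\BP n\w Z^{(d+2s)}$, $0\le s\le n$. By (\ref{Gamma}), the homotopy of $\Gamma\BP n$ lies in degrees at most $-3n$, so $\pi_d(\Gamma\BP n\w Z^{(d+2n)})=0$. Thus $p^{ne}$ annihilates the image of $\BP n_d(Z^{(d)})$ in $\BP n_d(Z)$, which is the whole group.
\end{proof}

With the splitting in Theorem \ref{splitthm}, this proves the last sentence of Theorem \ref{MUthm}. For $n=0$ the splitting alone suffices, as $\BP0\w K\simeq e_0\w K$. We shall need the following stronger form, for smash powers of $K$.

\begin{cor}\label{nullcor}
Let $Y=K^{\w m}$ with $m\ge1$. If $i+2q\le mD_j$, then $p^{q(j+1)}$ annihilates the map $Y^{(i)}\to\BP{q-1}\w Y^{(i+1)}$ given by the inclusion and the unit.
\end{cor}

\begin{proof}
Put $n=q-1$. By Section \ref{splitsec}, $e_n\w K$ is the wedge of a module annihilated by $p^{j+1}$ and a $D_j$-connective module. Its $m$th tensor power $e_n\w Y$ is therefore the wedge of a module annihilated by $p^{j+1}$ and an $mD_j$-connective module. So $p^{j+1}$ annihilates $(e_n)_s(X\w Y)$ for $s<mD_j$ and every connective $X$. Let $X$ be the $i$-fold suspension of the dual of $Y^{(i)}$. Then
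$$\BP n_i(X\w Y)=[Y^{(i)},\BP n\w Y]=[Y^{(i)},\BP n\w Y^{(i+1)}].$$
This group is annihilated by $p^{n(j+1)}$ if $n\ge1$, by Proposition \ref{BPnprop}, and by $p^{j+1}$ if $n=0$.
\end{proof}

\section{High Adams filtration in $BP$-homology}\label{BPsec}

In this section we show that, above a line of slope $1/|v_q|$, an Adams tower for $BP$ is controlled by $\BP{q-1}$. The upper bound in Theorem \ref{MUthm} will follow.

We use a standard fact about quotients (\cite[V.4]{EKMM}, \cite{St}). Let $\Lambda$ be an $E_\infty$ ring with even homotopy. For a sequence $J$ in $\pi_*\Lambda$, let $\Lambda/J$ be the tensor product of the cofibers $\Lambda/y$, $y\in J$. If $J$ is regular, then $\Lambda/J$ has homotopy $\pi_*\Lambda/(J)$ and has a unital product in the homotopy category of $\Lambda$-modules. In particular, every element of the ideal $(J)$ acts on it by a null map.

Write $MU_*=\Z_{(p)}[v_1,v_2,\ldots][x_i:\,i\ne p^s-1]$, with the $x_i$ in the kernel of Quillen's map to $BP_*$, so that $BP=MU/(x_i)$. Let
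$$\cP=MU[\tau,w_0,w_1,\ldots],\qquad|\tau|=0,\quad|w_k|=|v_k|.$$
This is an $E_\infty$ ring graded by the monoid $N$ of monomials. It is the Thom spectrum over the pullback of $\Z\times BU\to\Z$ along the map $N\to\Z$ that gives half the degree. We give $\tau$ weight $-1$ and each $w_k$ weight $1$, and form the weight-graded module
$$\cR=\cP/(x_i;\ \tau w_k-v_k:\,k\ge0),\qquad \cR_*=\Z_{(p)}[\tau,w_0,w_1,\ldots]/(\tau w_0-p).$$
Let $\cR^a$ be its part of weight $a$, and let $\mathfrak m=(p,v_1,v_2,\ldots)\subset BP_*$. Then $\cR^0\simeq BP$, and $\tau^a$ identifies $\pi_*\cR^a$ with $\mathfrak m^a$ for $a\ge0$. We check in Lemma \ref{Adams} that the $\cR^a$ form an Adams tower.

\begin{thm}\label{Reesthm}
Let $Z_0\to Z_1\to\cdots\to Z_q$ be maps of connective spectra such that each composite $Z_s\to Z_{s+1}\to\BP{q-1}\w Z_{s+1}$ is null. Then $\cR^a_d(Z_0)\to\cR^a_d(Z_q)$ is zero for $d\le a|v_q|$.
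\end{thm}

The proof depends on a flatness statement. Fix $j$ with $0\le j<q$, and put $B=\cR[w_j^{-1}]$. The right unit of $BP_*BP=BP_*[t_1,t_2,\ldots]$ satisfies \cite[\S4.3]{Ra}
\begin{gather}
\sideset{}{^F}\sum_{r,s\ge0}t_r\,\eta_R(v_s)^{p^r}=\sideset{}{^F}\sum_{r,s\ge0}v_r\,t_s^{p^r},\label{unit1}\\
\eta_R(v_k)\equiv\sum_{r=0}^kv_r\,t_{k-r}^{p^r}\mod\mathfrak m^2,\label{unit2}
\end{gather}
where $t_0=1$. So in $\cR_*[t_1,t_2,\ldots]$ we can write $\eta_R(v_k)=\tau g_k$, with
\begin{equation}\label{gk}
g_k\equiv\sum_{r=0}^kw_r\,t_{k-r}^{p^r}\mod\tau.
\end{equation}

\begin{lem}\label{flat}
The sequence $g_q,g_{q+1},\ldots$ is regular in $B_*[t_1,t_2,\ldots]$, and the quotient ring $\overline B_*$ is faithfully flat over $B_*$.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field of a prime of $B_*$. We claim that there is an $h\le j$ with the following property. For every $k\ge q$, the image of $g_k$ over $\kappa$ lies in $\kappa[t_1,\ldots,t_{k-h}]$, has positive degree in $t_{k-h}$, and has leading coefficient in $\kappa^\times$ as a polynomial in that variable.

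If $\tau=0$ in $\kappa$, take the least $h$ with $w_h\ne0$, and use (\ref{gk}). If $\tau\ne0$, then $v_j\ne0$, and we take the least $h$ with $v_h\ne0$. Reduce (\ref{unit1}) modulo the invariant ideal $(v_0,\ldots,v_{h-1})$ and compare terms of degree $|v_k|$. By induction on $k$, this gives
$$\eta_R(v_k)=v_ht_{k-h}^{p^h}-v_h^{p^{k-h}}t_{k-h}+(\text{a polynomial in }t_1,\ldots,t_{k-h-1})$$
for $k>h$. When $h=0$, $\kappa$ has characteristic $0$ and the coefficient of $t_k$ is $p-p^{p^k}\ne0$. This proves the claim.

Thus, for every $N\ge q$, the sequence $g_q,\ldots,g_N$ is regular, with nonzero quotient, in every fiber of $B_*[t_1,\ldots,t_N]$ over $B_*$. By the fiberwise criterion \cite[11.3.8]{EGA}, the sequence is regular in $B_*[t_1,\ldots,t_N]$ and the quotient is flat over $B_*$. Its fibers are nonzero, so it is faithfully flat. Now pass to the colimit over $N$.
\end{proof}

\begin{lem}\label{inj}
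For every spectrum $Z$, the map $B_*(Z)\to B_*(\BP{q-1}\w Z)$ is injective.
\end{lem}

\begin{proof}
Let $\Lambda=\cP[w_j^{-1}]\w MU$. Let $J$ be the sequence consisting of the $x_i$, the $\tau w_k-v_k$, and the $\eta_R(x_i)$. Since $BP_*MU=BP_*BP[\eta_R(x_i)]$, this sequence is regular, with quotient $B_*[t_1,t_2,\ldots]$. Lift the $g_k$ to $\pi_*\Lambda$, and put $\overline B=\Lambda/(J,\ g_k:\,k\ge q)$. By Lemma \ref{flat}, it has homotopy $\overline B_*$ and a unital product. Also
$$B\w\BP{q-1}=\Lambda/(J,\ \eta_R(v_k):\,k\ge q).$$
Each element $y$ of this last sequence is zero in $\overline B_*$, so the unit of $\overline B$ extends over $\Lambda/y$. Multiplying these extensions gives a map $B\w\BP{q-1}\to\overline B$ of modules under $\Lambda$.

The composite $B\to B\w\BP{q-1}\to\overline B$ is $\cP$-linear and preserves $1$. It induces a natural map
$$\overline B_*\ot_{B_*}B_*(Z)\to\overline B_*(Z).$$
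By flatness both sides are homology theories, and they agree on spheres, so this is an isomorphism. By faithful flatness, $B_*(Z)\to\overline B_*(Z)$ is injective. It factors through $B_*(\BP{q-1}\w Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reesthm}]
By Lemma \ref{inj}, each map $\cR\w Z_s\to\cR\w Z_{s+1}$ is zero in homotopy after inverting any one of $w_0,\ldots,w_{q-1}$. Form $\Gamma$ using these elements. By Lemma \ref{LC}, it suffices to show that the weight $a$ part of $\Gamma\cR$ has no homotopy in degrees at most $a|v_q|$.

By (\ref{Gamma}), $\pi_*\Gamma\cR$ is spanned by the $q$-fold desuspensions of the monomials
$$\tau^cw_0^{-b_0}\cdots w_{q-1}^{-b_{q-1}}W,$$
where $c\ge0$, all $b_i\ge1$, and $W$ is a monomial in $w_q,w_{q+1},\ldots$. In weight $a$, the monomial $W$ has $a+c+\sum b_i$ factors. The degree of the class is therefore at least
$$a|v_q|+\sum_{i<q}b_i\bigl(|v_q|-|v_i|\bigr)-q\ \ge\ a|v_q|+q.\qedhere$$
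\end{proof}

\begin{cor}\label{Reescor}
Suppose $d\le a|v_q|$ and $d+3q\le mD_j$, where $j\ge0$ and $m\ge1$. Then $p^{q^2(j+1)}$ annihilates $\cR^a_i(X\w K^{\w m})$ for all $i\le d$ and all connective $X$.
\end{cor}

\begin{proof}
With $Y=K^{\w m}$, let $Z_s=X\w Y^{(d+s)}$, and let each map $Z_s\to Z_{s+1}$ be $p^{q(j+1)}$ times the inclusion. By Corollary \ref{nullcor}, Theorem \ref{Reesthm} applies. The map $\cR^a_i(Z_0)\to\cR^a_i(X\w Y)$ is onto.
\end{proof}

We can now prove the upper bound in Theorem \ref{MUthm}. Multiplication by $p^a$ on $BP$ is the composite
$$\cR^0\xrightarrow{\ w_0^a\ }\cR^a\xrightarrow{\ \tau^a\ }\cR^0.$$
Take $a=\lceil d/|v_q|\rceil$, $m=1$, and the least $j$ with $D_j\ge d+3q$. Then $j+1\le3+\log_p(d+3q)$, and Corollary \ref{Reescor} gives the required bound for $E=BP\w X$, with $X$ connective. A connective $MU$-module $E$ is a retract of $MU\w E$, which has this form.

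\section{Elements of large order}\label{lowsec}

The lower bound in Theorem \ref{MUthm} follows from the next result. Its key input is the theorem of Ravenel and Wilson that the annihilator of the bottom class $\iota\in BP_q(K)$ is $(p,v_1,\ldots,v_{q-1})$. This is \cite[\S10]{RW}; for $p=2$, see \cite[Appendix]{JW}.

\begin{thm}\label{lowthm}
For each $k\ge0$, there is a class in $BP_{q+k|v_q|}(K)$ whose image $z$ in $\BP q_*(K)$ satisfies $p^kz=v_q^k\iota\ne0$.
\end{thm}

\begin{proof}
Put $E=\BP q$. The bottom class generates a subcomodule $BP_*/(p,\ldots,v_{q-1})$ of $BP_*(K)$. By Landweber exactness, it is nonzero in $v_q^{-1}E_*(K)$. So $v_q^k\iota\ne0$ in $E_*(K)$.

Let $x\in E^2(\mathbb CP^\infty)$ be the orientation. Apply the transfer of the circle bundle $B\Z/p\to\mathbb CP^\infty$ to the basis dual to the powers of $x$. This gives classes $\alpha_i\in E_{2i+1}(B\Z/p_+)$, $i\ge0$, which come from $BP$ and satisfy $x\cap\alpha_i=\alpha_{i-1}$, with $\alpha_{-1}=0$. The $p$-series $[p](x)$ vanishes on $B\Z/p$, so $[p](x)/x$ annihilates each $\alpha_i=x\cap\alpha_{i+1}$. Since $[p](x)\equiv\sum v_ix^{p^i}$ mod $\mathfrak m^2$, we can write
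$$[p](x)/x=\sum_{i=0}^qv_ih_i(x)\in E^*[[x]],$$
with $h_i$ homogeneous and congruent to $x^{p^i-1}$ mod $\mathfrak m$. By homogeneity, $h_i$ contains no lower power of $x$.

For $I=(i_1,\ldots,i_q)$, let $\alpha_I=\alpha_{i_1}\times\cdots\times\alpha_{i_q}$. Consider the $E_*$-span of these classes in the homology of $(B\Z/p)^q_+$. On this span, $\sum_iv_ih_i(x_s)$ acts as zero for $1\le s\le q$. Let $\Delta_i$ be the minor of the $q\times(q+1)$ matrix $(h_r(x_s))$ that omits the column $r=i$. By Cramer's rule,
$$p\Delta_q=\pm v_q\Delta_0$$
as operators on the span.

The part of $\Delta_0$ of lowest degree in the $x_s$ has coefficients in $\Z_{(p)}$. Modulo $p$, it is the nonzero polynomial $\det(x_s^{p^r-1})_{1\le r,s\le q}$. So some monomial $x^I$ of lowest degree in $\Delta_0^k$ has a unit coefficient. All the other monomials of $\Delta_0^k$ annihilate $\alpha_I$. Thus, up to a unit,
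$$p^k(\Delta_q^k\cap\alpha_I)=v_q^k(\Delta_0^k\cap\alpha_I)=v_q^k\,\alpha_0\times\cdots\times\alpha_0.$$
The cup product map $(B\Z/p)^q_+\to K$ sends $\alpha_0\times\cdots\times\alpha_0$ to a generator of $E_q(K)$. We take for $z$ a unit multiple of the image of $\Delta_q^k\cap\alpha_I$. It lifts to $BP$ because the $\alpha_I$ and their coefficients do.
\end{proof}

This completes the proof of Theorem \ref{MUthm}. To finish Theorem \ref{splitthm}, suppose that $q\le n$ and that $e_n\w K$ is a wedge of finite modules. Let $N$ be the summand carrying $H_q(K;k)$. Being finite and rationally trivial, $N$ is annihilated by a power of $p$, and its inclusion factors through $e_n\w L$ for some finite $L$. The composite $K\to N\to e_n\w L$ satisfies the hypothesis of Theorem \ref{genthm}. That theorem and Proposition \ref{BPnprop} give $\eps_{\BP n}(d)=O(\log d)$, which contradicts Theorem \ref{MUthm}.

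\section{The stable order of the skeleta}\label{Ssec}

In this section we prove Theorem \ref{Sthm}. We need the form of the nilpotence theorem due to Hopkins and Smith. For a proof see \cite{M2}; see also \cite[Appendix B]{BHS}.

\begin{thm}[Hopkins-Smith]\label{nilp}
There is a function $f(d)=o(d)$ such that, for every connective spectrum $Z$ and every $i\le d$, all elements of $\pi_iZ$ of Adams-Novikov filtration at least $f(d)$ are zero.
\end{thm}

Let $S_a$ be the $a$th smash power of the fiber of $S^0\to H\F_p$. It is connective, and $p^a:S^0\to S^0$ factors through it.

\begin{lem}\label{Adams}
For $a\ge0$, multiplication by $p$ on $S_a\w BP$ factors through $\cR^a$.
\end{lem}

\begin{proof}
We first show that the maps $\tau:\cR^{a+1}\to\cR^a$, $a\ge0$, form an Adams tower. Their cofibers are the weight components of
$$\cR/\tau=MU[w_0,w_1,\ldots]/(x_i;\ v_k:\,k\ge0),$$
which are wedges of suspensions of $H\F_p$. Next put $\Lambda=H\F_p\w MU[\tau]$. Each $v_k$ is zero in $\pi_*\Lambda$, so $H\F_p\w\cR$ is the tensor product over $\Lambda$ of $\Lambda/(x_i)$ and the modules
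$$\Lambda[w_k]/(\tau w_k)\simeq\Lambda\vee\bigvee_{r\ge1}(\Lambda/\tau)w_k^r.$$
Hence it is the wedge of $\Lambda/(x_i)$, which lies in weights at most $0$, and a module on which $\tau$ is null. So $\tau:\cR^{a+1}\to\cR^a$ is zero in mod $p$ homology for $a\ge0$.

The spectra $T_a=S_a\w BP$ form another Adams tower for $BP$, with structure maps $i_a:T_{a+1}\to T_a$. So there are maps of towers $\alpha_a:T_a\to\cR^a$ and $\beta_a:\cR^a\to T_a$ covering the identity of $BP$. Let $\delta_a=\beta_a\alpha_a-1$. We show by induction that $\delta_a$ factors through an $H\F_p$-module, starting from $\delta_0=0$. If $\delta_a$ does, then $i_a\delta_{a+1}=\delta_ai_a=0$, because $i_a$ is zero in homology. So $\delta_{a+1}$ factors through the fiber of $i_a$, which is an $H\F_p$-module. It follows that $p\delta_a=0$, that is, $p=p\beta_a\alpha_a$.
\end{proof}

\begin{lem}\label{conv}
For $m\ge1$, multiplication by $p^{m-1}$ on the suspension spectrum of $K$ factors through $K_+\w K^{\w m}$.
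\end{lem}

\begin{proof}
In the convolution ring $[K_+,K_+]$, the identity map $u$ satisfies $u^p=1$, and $y=u-1$ is the projection onto the summand $K$. Expanding $(1+y)^p=1$ gives $py=y^2h$, where $h$ is an integer polynomial in $y$. Hence $p^{m-1}y=h^{m-1}y^m$. By the definition of convolution, this factors through $K_+\w K^{\w m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sthm}]
By (\ref{max}) and Theorem \ref{MUthm}, $\liminf\eps(d)/d\ge1/|v_q|$.

For the opposite inequality, fix $j$ and put $e=q^2(j+1)+1$. Given $d$, let
$$a=\lceil d/|v_q|\rceil,\qquad m=\lceil(d+3q)/D_j\rceil,\qquad Y=K^{\w m}.$$
By Corollary \ref{Reescor} and Lemma \ref{Adams}, $p^e$ annihilates $BP_i(S_a\w X\w Y)$ for $i\le d$ and all connective $X$. The fiber $\overline{BP}$ of $S^0\to BP$ is connective, so we may replace $X$ by $\overline{BP}^{\w s}\w X$. Thus, in degrees at most $d$, $p^e$ annihilates the homotopy of every layer of the canonical Adams-Novikov tower of $S_a\w X\w Y$. Multiplication by $p^e$ therefore raises filtration in these degrees. By Theorem \ref{nilp}, $p^{ef(d)}$ annihilates $\pi_i(S_a\w X\w Y)$, and so $p^{a+ef(d)}$ annihilates $\pi_i(X\w Y)$, for $i\le d$.

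Take $X=E\w K_+$, with $E$ connective. Lemma \ref{conv} and (\ref{max}) give
$$\eps(d)\le a+ef(d)+m-1.$$
Since $e$ does not depend on $d$,
$$\limsup_{d\to\infty}\frac{\eps(d)}d\le\frac1{|v_q|}+\frac1{D_j}.$$
Letting $j\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bu} R.Burklund, {\em How big are the stable homotopy groups of spheres?}, with an appendix joint with A.Senger, arXiv 2203.00670.
\bibitem{BHS} R.Burklund, J.Hahn, and A.Senger, {\em On the boundaries of highly connected, almost closed manifolds}, Acta Math {\bf 231} (2023) 205--344.
\bibitem{CNY} S.Carmeli, T.Nikolaus, and A.Yuan, {\em Maps between spherical group rings}, arXiv preprint (2024).
\bibitem{Ca} H.Cartan, {\em Alg\`ebres d'Eilenberg-MacLane et homotopie}, S\'eminaire Henri Cartan {\bf 7} (1954/55).
\bibitem{CF} P.E.Conner and E.E.Floyd, {\em Differentiable periodic maps}, Springer (1964).
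\bibitem{D} D.M.Davis, {\em The connective $KO$ theory of the Eilenberg-MacLane space $K(\Z/2,2)$}, arXiv 2502.14982.
\bibitem{DRW} D.M.Davis, D.C.Ravenel, and W.S.Wilson, {\em The connective Morava $K$-theory of the second mod $p$ Eilenberg-MacLane space}, arXiv 2206.14035.
\bibitem{DW} D.M.Davis and W.S.Wilson, {\em The connective $K$-theory of the Eilenberg-MacLane space $K(\Z_p,2)$}, arXiv preprint (2022).
\bibitem{DW2} D.M.Davis and W.S.Wilson, {\em Stiefel-Whitney classes and immersions of orientable and Spin manifolds}, arXiv 2011.00974.
\bibitem{EKMM} A.D.Elmendorf, I.Kriz, M.A.Mandell, and J.P.May, {\em Rings, modules, and algebras in stable homotopy theory}, Amer Math Soc (1997).
\bibitem{GH} P.G.Goerss and M.J.Hopkins, {\em Moduli spaces of commutative ring spectra}, London Math Soc Lecture Notes {\bf 315} (2004) 151--200.
\bibitem{GM} J.P.C.Greenlees and J.P.May, {\em Completions in algebra and topology}, Handbook of Algebraic Topology, North-Holland (1995) 255--276.
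\bibitem{EGA} A.Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ Math IH\'ES {\bf 28} (1966).
\bibitem{HS} M.Hovey and N.P.Strickland, {\em Comodules and Landweber exact homology theories}, Adv Math {\bf 192} (2005) 427--456.
\bibitem{Il} L.Illusie, {\em Complexe cotangent et d\'eformations I}, Lecture Notes in Math {\bf 239}, Springer (1971).
\bibitem{JW} D.C.Johnson and W.S.Wilson, {\em The Brown-Peterson homology of elementary $p$-groups}, Amer Jour Math {\bf 107} (1985) 427--453.
\bibitem{JY} D.C.Johnson and Z.Yosimura, {\em Torsion in Brown-Peterson homology and Hurewicz homomorphisms}, Osaka Jour Math {\bf 17} (1980) 117--136.
\bibitem{Ku} N.J.Kuhn, {\em New relationships among loopspaces, symmetric products, and Eilenberg MacLane spaces}, Progr Math {\bf 196} (2001) 185--216.
\bibitem{Mar} H.R.Margolis, {\em Eilenberg-MacLane spectra}, Proc Amer Math Soc {\bf 43} (1974) 409--415.
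\bibitem{M1} A.Mathew, {\em Torsion exponents in stable homotopy and the Hurewicz homomorphism}, Algebr Geom Topol {\bf 16} (2016) 1025--1041.
\bibitem{M2} A.Mathew, {\em Examples of descent up to nilpotence}, arXiv 1701.01528.
\bibitem{Ra} D.C.Ravenel, {\em Complex cobordism and stable homotopy groups of spheres}, Academic Press (1986).
\bibitem{RW} D.C.Ravenel and W.S.Wilson, {\em The Morava $K$-theories of Eilenberg-MacLane spaces and the Conner-Floyd conjecture}, Amer Jour Math {\bf 102} (1980) 691--748.
\bibitem{RWY} D.C.Ravenel, W.S.Wilson, and N.Yagita, {\em Brown-Peterson cohomology from Morava $K$-theory}, $K$-Theory {\bf 15} (1998) 147--199.
\bibitem{St} N.P.Strickland, {\em Products on $MU$-modules}, Trans Amer Math Soc {\bf 351} (1999) 2569--2606.
\bibitem{To} H.Toda, {\em Order of the identity class of a suspension space}, Annals of Math {\bf 78} (1963) 300--325.
\end{thebibliography}
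\end{document}
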